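\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\C}{{\mathbf C}}
\newcommand{\R}{{\mathbf R}}
\newcommand{\Z}{{\mathbf Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\De}{\Delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Xt}{\widetilde{X}}
\newcommand{\Yt}{\widetilde{Y}}
\newcommand{\Gr}{{\rm Gr}}
\newcommand{\Ker}{{\rm Ker}}
\newcommand{\sect}[1]{\par\bigskip\bigskip\centerline{\bf #1}\par\bigskip\noindent}
\newcommand{\para}[1]{\par\medskip\noindent{\bf #1}\ }
\newcommand{\pf}{\par\medskip\noindent{\it Proof.}\ }

\begin{document}
\title[Maximal Jordan blocks and vanishing tori]
{Maximal Jordan blocks of local monodromies\\
and periods over vanishing tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the formulas of Dimca and Saito for the number
of Jordan blocks of maximal size in a one-parameter degeneration. As in
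their work, the special fiber may be non-reduced, the general fiber may
be open, and the total space need only be dominated by a K\"ahler
manifold. Weight spectral sequences, perverse sheaves and the
decomposition theorem are replaced by Cartan's homotopy formula, Stokes'
theorem and the classical Hodge decomposition. We also give a smaller
example showing that these numbers are not combinatorial.
\end{abstract}
\maketitle

\centerline{\bf Introduction}
\bigskip\noindent
Let $X$ be a connected complex manifold of dimension $n+1$ which is the
image of a K\"ahler manifold under a proper morphism. Let $f:X\to\De$ be
a proper surjective morphism to a disk, smooth outside the fiber
$Y=f^{-1}(0)=\sum_im_iY_i$. Let $D=\bigcup_kD_k$ be a divisor, possibly
empty, such that $Y\cup D$ has simple normal crossings and each $D_k$
dominates $\De$. We shrink $\De$ whenever convenient; in particular, all
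intersections of the $D_k$ are smooth over $\De^*$. Put
$$U:=X\setminus D,\qquad f_k:=f|_{D_k},\qquad
Y_I:=\textstyle\bigcap_{i\in I}Y_i.$$
An index $t$ denotes the fiber over $t\in\De^*$, and cohomology has
complex coefficients.

The Jordan blocks of the monodromy $T$ on $H^j(U_t)$ and on $H^j_c(U_t)$
have size at most $j+1$. Let $\nu^j_\la$ and $\nu^j_{c,\la}$ be the
respective numbers of blocks of size $j+1$ with eigenvalue $\la$. Call a
connected component of $Y_I$ {\it $\la$-admissible} if $\la^{m_i}=1$ for
every $Y_i$ meeting it. The $\la$-admissible components with $|I|=p+1$
form a basis of the $p$-th term of a \v Cech complex
$C^\bullet_{f,\la}$.

Let $L$ be Deligne's weight filtration on $H^j(U_t)$ and $H^j_c(U_t)$,
and $N$ the logarithm of the unipotent part of $T$. The weight filtration
$W$ of the limit mixed Hodge structures $H^j(U_\infty)$,
$H^j_c(U_\infty)$ is the monodromy filtration of $N$ relative to $L$,
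see [Sc], [SZ]. The main result of Dimca and Saito is the following.

\para{Theorem 1}([DS], Theorem 2){\bf.} {\it There are complexes
$B^\bullet_{f,\la}$, $B^\bullet_{f_k,\la}$ and restriction morphisms
$B^\bullet_{f,\la}\to B^\bullet_{f_k,\la}$ such that, setting
$$A^j_\la:=H^jB^\bullet_{f,\la},\qquad
A^j_{c,\la}:=\Ker\bigl(H^jB^\bullet_{f,\la}\to
\textstyle\bigoplus_kH^jB^\bullet_{f_k,\la}\bigr),$$
we have for $j\in[0,n]$
$$\nu^j_\la=\dim A^j_\la,\qquad\nu^j_{c,\la}=\dim A^j_{c,\la},
\leqno(0.1)$$
$$\begin{gathered}
\Gr^W_0H^j(U_\infty)_\la\cong A^j_\la,\\
\Gr^W_{2j}H^j_c(U_\infty)_\la\cong
\Gr^W_0\Gr^L_jH^j_c(U_\infty)_\la\cong A^j_{c,\la}.
\end{gathered}\leqno(0.2)$$
Each $B^p_{f,\la}$ is a direct factor of $C^p_{f,\la}$ spanned by some of
the components. The differential is the \v Cech differential, up to a
nonzero constant for each inclusion of components, and
$B^\bullet_{f,1}=C^\bullet_{f,1}$. The same holds for each $f_k$.}

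\medskip
In the arXiv version of [DS], formula (0.1) has
$\Gr^W_0H^j_c(U_\infty)_\la$ in the second line above. This is a
misprint: it fails for $U=\C^*\times\De\subset\PP^1\times\De$ and $j=1$.
What is proved there, in (1.5.2), is the formula with $\Gr^W_{2j}$.

The proof in [DS] calculates part of the weight spectral sequence of
Steenbrink [St1], [St2]. It needs the $E_2$-degeneration and the theorem
that the resulting filtration is the monodromy filtration ([Sa1], [GN]).
It then uses the decomposition theorem [Sa2] if $X$ is not K\"ahler, and
the theory of [SZ] if $D\ne\emptyset$. The other arguments known to us
also rest on this theory or on Schmid's orbit theorems [Sc]; see [Be],
[Li], [Su] for related results on dual complexes.

We argue directly, in three steps. First, $N^jv$ is represented, up to a
constant, by the \v Cech cocycle $c(v)$ of periods of $v$ over the
$j$-dimensional vanishing tori. Second, for a K\"ahler form $\om$, Stokes'
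theorem expresses $\int_{X_t}N^j\bar v\wedge v\wedge\om^{n-j}$, up to a
constant, as a sum of squared absolute values of these periods with
positive weights. Third, every nonzero class in $A^j_\la$ is detected on
$X_t$ by a holomorphic $j$-form. A dimension count then gives (0.1), and
(0.2) follows by linear algebra. The only Hodge theory used is the
classical statement (2.1) on a single compact variety.

Several ingredients are old. Real blow-ups were used to study monodromy
in [AC], [KN], [Us]. Picard--Lefschetz formulas in terms of tori go back
to Clemens [Cl]; see [AO] for a version in the derived category. Our
cochain formula is analogous to the \v Cech formula for the Gauss--Manin
connection [KO], and for $n=j=1$ the sum of squares is the usual
monodromy pairing. The freeness argument in (2.2) is due to Du Bois and
Jarraud [DJ]; compare [KLSV]. Our contribution is to combine these so
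that the theory of limits is not needed.

We also reprove the negative result of [DS]. As there, the combinatorial
data of a resolution are the $\la$-admissible components and their
incidences.

\para{Theorem 2}([DS], Theorem 1){\bf.} {\it There are two isolated
singularities $(\C^3,0)\to(\C,0)$ whose good compactifications have
embedded resolutions with the same combinatorial data for $\la=-1$, while
$\nu^2_{-1}=5$ for one and $\nu^2_{-1}=6$ for the other.}

\medskip
Section 1 contains the two topological steps. Section 2 contains the
third step and the proof of Theorem 1. Theorem 2 is proved in Section 3.
We do not reconsider the complements in [DS] (Theorems 3, 4 and 2.2).

\sect{1. Monodromy and periods over vanishing tori}
In this section we calculate the $j$-th power of the monodromy operator
in degree $j$ by means of differential forms. No K\"ahler hypothesis is
used before (1.4).

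\para{1.1. The real blow-up.}
Near a point of $Y$, choose coordinates in which $f=\prod_iz_i^{m_i}$ and
$D$ is a union of other coordinate hyperplanes. Replacing each $z_i$ by
polar coordinates $r_i\ge0$, $\theta_i\in\R/2\pi\Z$ gives charts of a
manifold with corners $X^{\log}$. It is proper over $X$, and $\arg f$ is
smooth on it. Set
$$M:=\{(x,\tau)\in X^{\log}\times\R\mid\arg f(x)\equiv\tau\},\qquad
T(x,\tau):=(x,\tau+2\pi).$$
Let $M_I,M_D\subset M$ be the inverse images of $Y_I,D$. The interior of
$M$ is the pull-back of $X$ to the universal covering of $\De^*$. So for
$t>0$ the inclusion of $X_t=\{|f|=t,\ \tau=0\}$ in $M$ is a homotopy
equivalence, compatible with $D$ and its complement, and $T$ induces the
monodromy.

Patch the local vector fields $-\sum_i\partial/\partial r_i$ by a
partition of unity on $X$. The resulting field is tangent to $M_D$, points
strictly outward along each $M_i$, and strictly decreases $|f|$ in the
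interior. Since $f$ is proper, each trajectory reaches
$\partial M=\bigcup_iM_i$ in finite time. Thus $\partial M$ is a
deformation retract of $M$, compatibly with $M_D$ and its complement.

Let $E^\bullet(M)$ be one of the following complexes of smooth forms:
\par\smallskip
(a) all forms on $M$, calculating $H^\bullet(X_t)$;
\par
(b) all forms on $M\setminus M_D$, calculating $H^\bullet(U_t)$;
\par
(c) forms on $M$ vanishing near $M_D$, calculating $H^\bullet_c(U_t)$.
\par\smallskip\noindent
Define $E^\bullet(M_I)$ likewise. By Mayer--Vietoris for the closed
covering $\{M_i\}$ of $\partial M$, the restriction
$\alpha\mapsto\delta\alpha:=(\alpha|_{M_i})_i$ is a quasi-isomorphism from
$E^\bullet(M)$ to the total complex of
$\bigoplus_{|I|=p+1}E^q(M_I)$. Here cochains are alternating in $I$,
$\delta$ is the \v Cech differential, and the total differential is
$(-1)^p(d-\delta)$.

\para{1.2. The complexes $B^\bullet_{f,\la}$.}
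Let $B^\bullet_f$ be the \v Cech complex of locally constant functions,
$$B^p_f:=\textstyle\bigoplus_{|I|=p+1}H^0(M_I),$$
and $B^\bullet_{f,\la}$ the $\la$-eigenspace of $T$. Restriction to the
inverse image of $D_k$ defines $B^\bullet_f\to B^\bullet_{f_k}$.

The fiber of $M$ over $y\in Y$ is
$\{(\theta,\tau)\mid\sum m_i\theta_i\equiv\tau\}$. It has
$\gcd(m_i\mid y\in Y_i)$ components, permuted cyclically by $T$. So the
components of $M_I$ over a component $S$ of $Y_I$ are also permuted
cyclically, and their number $d_S$ divides $m_i$ for every $Y_i$ meeting
$S$. The contribution of $S$ to $B^\bullet_{f,\la}$ is zero unless
$\la^{d_S}=1$. In that case $S$ is $\la$-admissible, and the contribution
is a line spanned by a nowhere vanishing function, which we take to be $1$
if $\la=1$. This proves the assertions following (0.2).

A cocycle $a\in B^j_f$, assumed to vanish on $M_D$ in case (c), defines a
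class $e(a)\in H^jE^\bullet(M)$. Explicitly, $e(a)=[\alpha]$ if and only
if there are \v Cech $p$-cochains $\beta^p$ of $(j-p-1)$-forms with
$$\beta^{-1}=\alpha,\qquad
d\beta^p=\delta\beta^{p-1}\quad(0\le p<j),\qquad
\delta\beta^{j-1}=a.\leqno(1.2.1)$$
The map $e$ commutes with $T$, with complex conjugation, and with
restriction to the $D_k$.

Fix a common multiple $m$ of the $m_i$, and put $R:=(T^m)^*-1$. On $M_i$
we have the vector field $\xi_i:=(2\pi m/m_i)\,\partial/\partial\theta_i$.
It is independent of the coordinates, since it rotates the normal circle
of $Y_i$. Its flow $\phi_i^s$ preserves the fibers over $X$ and satisfies
$\phi_i^1=T^m$. These flows commute wherever they are defined together.
For $I=(i_0,\dots,i_j)$ and $x\in M_I$, the {\it vanishing torus} through
$x$ is the map
$$\gamma_x:(\R/\Z)^j\to M_I,\qquad(s_1,\dots,s_j)\mapsto
\Bigl(\textstyle\prod_{l=1}^j\phi_{i_l}^{s_l}\phi_{i_0}^{-s_l}\Bigr)x.$$

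\para{1.3. Proposition.} {\it For a closed form $v\in E^j(M)$, the
periods
$$c(v)_I(x):=\pm\textstyle\int_{\gamma_x}v,$$
with a sign depending only on $j$, form a cocycle $c(v)\in B^j_f$, which
vanishes on $M_D$ in case {\rm(c)}. We have
$$R^j[v]=e(c(v)),\qquad R^{j+1}[v]=0.$$}

\pf For forms on $M_I$ with $i\in I$, set
$P_i:=\int_0^1(\phi_i^s)^*\iota(\xi_i)\,ds$, where $\iota$ is the
contraction. These operators preserve each of the complexes (a), (b), (c).
They anticommute with each other, and commute with $R$ and with
restrictions. Cartan's formula gives $dP_i+P_id=R$. Put
$$\beta^p_{i_0\dots i_p}:=P_{i_0}\cdots P_{i_p}R^{j-p-1}v
\qquad(-1\le p<j).$$
Moving $d$ to the right, we get
$$d\beta^p_{i_0\dots i_p}=\textstyle\sum_l(-1)^l
P_{i_0}\cdots\widehat{P_{i_l}}\cdots P_{i_p}R^{j-p}v
=(\delta\beta^{p-1})_{i_0\dots i_p}.$$
Hence $c:=\delta\beta^{j-1}$ is a cocycle of locally constant functions.
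(In case (b) they extend across $M_D$, which has real codimension 2.) By
(1.2.1) we have $R^j[v]=e(c)$. Since $T^m=\phi_i^1$ preserves each
component of $M_I$, we have $Rc=0$, and so $R^{j+1}[v]=0$. Finally,
$$c_{i_0\dots i_j}=(P_{i_1}-P_{i_0})\cdots(P_{i_j}-P_{i_0})v.$$
The operator $P_{i_l}-P_{i_0}$ integrates along the loop which follows
$\xi_{i_l}$ and then $-\xi_{i_0}$, each for time 1. So $c_I(x)$ is, up to
a sign depending on $j$, the integral of $v$ over the product of these $j$
loops. Straightening each loop to the flow of $\xi_{i_l}-\xi_{i_0}$
deforms this product into $\gamma_x$. As $v$ is closed, the integral does
not change. \qed

\para{1.4. Proposition.} {\it Assume that $X$ has a K\"ahler form $\om$,
and let $j\le n$. Let $v$ be a closed $j$-form on $M$ with $R^j[v]=0$ in
$H^j(X_t)$. Then $c(v)=0$, and
$$\textstyle\int_{X_t}e(a)\wedge v\wedge\om^{n-j}=0\quad
\hbox{for every cocycle }a\in B^j_f.$$}

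\pf Put $F_I:=M_I\cap\{\tau=0\}$, a compact manifold with corners. For
$I=(i_0,\dots,i_p)$, orient it by the rule
$$d\tau\wedge{\rm or}(F_I)=
d\theta_{i_0}\wedge\dots\wedge d\theta_{i_p}\wedge{\rm or}(Y_I).$$
Near $Y_k$ we have
${\rm or}(Y_I)=dr_k\wedge d\theta_k\wedge{\rm or}(Y_{(k,I)})$. Contracting
with the outward normal $-\partial/\partial r_k$ gives
$\partial F_I=\sum_{k\notin I}F_{(k,I)}$. In the same way,
$\sum_iF_i-X_t$ is the boundary of $\{|f|\le t,\ \tau=0\}$.

For a \v Cech cochain $b$ of forms, write $\int b:=\sum_I\int_{F_I}b_I$,
the sum being over increasing $I$. Stokes' theorem then reads
$\int db=\int\delta b$. Let $v$ be any closed $j$-form, and put
$\mu:=v\wedge\om^{n-j}$. With $\alpha$ and $\beta^p$ as in (1.2.1), we get
$$\int_{X_t}\alpha\wedge\mu=\int\delta\beta^{-1}\wedge\mu
=\int\delta\beta^0\wedge\mu=\dots=\int a\,\mu.$$
Let $|I|=j+1$. Over the complement in $Y_I$ of the other $Y_k$, the map
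$F_I\to Y_I$ is a fiber bundle whose fibers are disjoint unions of
$j$-tori. Each torus is covered by some $\gamma_x$, with a positive degree
depending only on $I$, and each component of $M_I$ contains such tori.
Moreover $\om^{n-j}$ is a volume form on $Y_I$. Fubini's theorem therefore
gives
$$\int_{X_t}e(a)\wedge v\wedge\om^{n-j}
=\pm\sum_Z\kappa_Z\,a_Z\,c(v)_Z\quad\hbox{with all }\kappa_Z>0,
\leqno(1.4.1)$$
where $Z$ runs through the components of the $M_I$ with $|I|=j+1$.

Now assume $R^j[v]=0$, and take $a=\overline{c(v)}$. Then $e(a)=0$ by
(1.3), so $\sum_Z\kappa_Z|c(v)_Z|^2=0$. Hence $c(v)=0$, and (1.4.1)
vanishes for every $a$. \qed

\sect{2. Holomorphic forms and the number of Jordan blocks}
In this section we show that $H^jB^\bullet_f$ is detected by holomorphic
forms on $X_t$, and we deduce Theorem 1.

\para{2.1. Hodge decomposition.}
Fujiki's class $\mathcal C$ consists of the reduced compact complex spaces
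dominated by compact K\"ahler manifolds. It is stable under passing to
subspaces, images and finite coverings [Fu], and it contains all the $Y_I$
and $X_t$. A $V$-manifold is locally the quotient of a polydisk by a finite
group, and forms on it are invariant forms on these polydisks. We use the
following part of the Hodge decomposition ([Fu] for manifolds; [PS],
Section 2.5, with [Va], for $V$-manifolds):

\smallskip\noindent
{\it On a compact $V$-manifold $V$ of class $\mathcal C$, holomorphic
forms are closed, and $\sigma\mapsto[\bar\sigma]$ is a bijection from the
space of holomorphic $q$-forms onto $H^q(V,\OO_V)$.}

\para{2.2. Proposition.} {\it For small $t>0$ the composition
$$H^jB^\bullet_f\buildrel e\over\longrightarrow H^j(X_t)
\longrightarrow H^j(X_t,\OO_{X_t})$$
is injective. So is $e:H^jB^\bullet_f\to H^j(U_t)$.}

\pf Let $\tilde f:\Xt\to\widetilde\De$ be the normalized base change of
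$f$ by $t=s^m$. As in [St2], $\Xt$ is locally the quotient of a polydisk,
on which
$$z_i=x_i^{m/m_i},\qquad s=\textstyle\prod_ix_i,$$
by the group of those $(\zeta_i)\in\prod_i\mu_{m/m_i}$ with
$\prod_i\zeta_i=1$. Let $\Yt:=\{s=0\}$, and let $\Yt_I$ be the reduced
inverse image of $Y_I$. The $\Yt_I$ are $V$-manifolds of class
$\mathcal C$. Taking invariants in the polydisks, we see that $\C_{\Yt}$
and $\OO_{\Yt}$ are resolved by the \v Cech complexes of the $\C_{\Yt_I}$
and of the $\OO_{\Yt_I}$.

Setting $s=|f|^{1/m}\exp(\sqrt{-1}\,\tau/m)$ defines a map from the
interior of $M$ to $\Xt$. In the above charts it extends continuously to
$M$, and sends $M_I$ onto $\Yt_I$ with connected fibers. Hence
$B^p_f=\bigoplus_{|I|=p+1}H^0(\Yt_I)$, as in [DS], and $e$ is the
composition
$$H^jB^\bullet_f\to H^j(\Yt)=(R^j\tilde f_*\C)_0\to H^j(X_t).$$

The antiholomorphic forms on the $\Yt_I$ form a double subcomplex
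$\Lambda^{p,q}$ of the \v Cech--de Rham complex, on which $d=0$. So its
total complex is the direct sum of its rows, and the row $q=0$ is
$B^\bullet_f$. By (2.1), the projection to forms of type $(0,q)$ is a
quasi-isomorphism from $\Lambda$ to the \v Cech--Dolbeault complex.
Therefore, for every $j$,
$$H^j(\Yt)\to H^j(\Yt,\OO_{\Yt})\hbox{ is surjective},\qquad
H^jB^\bullet_f\to H^j(\Yt,\OO_{\Yt})\hbox{ is injective}.$$

The $\C\{s\}$-module $\mathcal R^j:=(R^j\tilde f_*\OO_{\Xt})_0$ is finitely
generated by Grauert's theorem. The first map above factors through it, so
$\mathcal R^j\to H^j(\Yt,\OO_{\Yt})$ is surjective for every $j$. The long
exact sequence for multiplication by $s$ now shows that $\mathcal R^j$ is
torsion-free, hence free, with
$\mathcal R^j/s\mathcal R^j=H^j(\Yt,\OO_{\Yt})$. Thus a basis of
$H^jB^\bullet_f$ maps to part of a basis of $\mathcal R^j$. It remains
independent in the fiber of $R^j\tilde f_*\OO_{\Xt}$ at small $s>0$. This
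fiber injects into $H^j(X_t,\OO_{X_t})$ by the analogous long exact
sequence, and the first assertion follows.

The second follows because $H^j(X_t)\to H^j(X_t,\OO_{X_t})$ factors
through $H^j(U_t)={\mathbf H}^j(X_t,\Omega^\bullet_{X_t}(\log D_t))$. \qed

\para{2.3. A K\"ahler covering.}
Let $\pi:X'\to X$ be proper and surjective, with $X'$ connected of
dimension $n'+1$ and carrying a K\"ahler form $\om$. (If $X$ is K\"ahler,
take $X'=X$.) Let $D'$ be the part of $\pi^{-1}(D)$ dominating $\De$.
After shrinking $\De$ and blowing up $X'$, we may assume by Hironaka's
theorem that $f':=f\pi$ and $D'$ satisfy the hypotheses of the
introduction. We use primes for the associated objects, and take the same
$m$ for $f$ and $f'$. We need two facts:
$$\pi^*e(H^jB^\bullet_f)\subset e'(H^jB^\bullet_{f'}),\leqno(2.3.1)$$
$$\pi^*:H^j_c(U_t)\to H^j_c(U'_t)\hbox{ is injective}.\leqno(2.3.2)$$
Indeed, each $z_i$ pulls back to a unit times a monomial. So $\pi$ lifts
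to a smooth map $M'\to M$ sending each $M'_{i'}$ into some $M_i$, and
pulling back (1.2.1) gives (2.3.1). For (2.3.2), the projection formula
shows that $\pi_*(\pi^*v\wedge\om^{n'-n})$ is a positive multiple of $v$
on each component of $U_t$.

\para{2.4. Proof of (0.1).}
Put $A:=H^jB^\bullet_f$, and let $A_c\subset A$ be the kernel of the map
to $\bigoplus_kH^jB^\bullet_{f_k}$. By (2.2) we may identify $A$ with its
image under $e$ in $H^j(X_t)$ or in $H^j(U_t)$. Let $K$ be the image of
$H^j_c(U_t)\to H^j(X_t)$. The main point is the equality
$$R^jK=A_c.\leqno(2.4.1)$$
The inclusion $\subset$ is case (c) of (1.3). For the converse, consider
the pairing
$$Q(a,v):=\int_{X'_t}\pi^*a\wedge\pi^*v\wedge\om^{n'-j}
\qquad(a\in A_c,\ v\in K).$$
By (2.3.1) and (1.4) applied to $X'$, we have $Q(a,v)=0$ whenever
$R^jv=0$.

Let $0\ne a\in A_c$. By (2.1) there is a holomorphic $j$-form $\sigma$ on
$X_t$ such that $\bar\sigma$ and $a$ have the same image in
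$H^j(X_t,\OO_{X_t})$, and $\sigma\ne0$ by (2.2). Since $a$ restricts to
zero on each $D_{k,t}$, so does the form $\sigma$, again by (2.1). Thus
$\sigma$ is a closed section of $\Omega^j_{X_t}(\log D_t)(-D_t)$. The
complex $\Omega^\bullet_{X_t}(\log D_t)(-D_t)$ calculates
$H^\bullet_c(U_t)$, so $[\sigma]\in K$. Comparing types, we get
$$Q(a,[\sigma])=\int_{X'_t}\pi^*\bar\sigma\wedge\pi^*\sigma\wedge
\om^{n'-j}\ne0,$$
since the integrand is a nonzero constant times $|\pi^*\sigma|^2\om^{n'}$.
So $Q$ embeds $A_c$ into the dual of $K/(K\cap\Ker R^j)\cong R^jK$. Hence
$\dim A_c\le\dim R^jK$, which proves (2.4.1).

For $D=\emptyset$ this says that $R^jH^j(X_t)=A$. Restricting to $U_t$
gives $R^jH^j(U_t)\supset A$, and case (b) of (1.3) gives the opposite
inclusion.

Next, the surjection $R^jH^j_c(U_t)\to R^jK$ is injective. Indeed, assume
that $v\in H^j_c(U_t)$ and that $R^jv$ maps to zero in $H^j(X_t)$.
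Represent $\pi^*v$ by a form $v'$ on $M'$ vanishing near $M'_{D'}$. Then
$c(v')=0$ by (1.4), and so $R^j\pi^*v=0$ in $H^j_c(U'_t)$ by case (c) of
(1.3). Hence $R^jv=0$ by (2.3.2).

We have obtained $T$-equivariant isomorphisms
$$R^jH^j(U_t)\cong A,\qquad R^jH^j_c(U_t)\cong A_c.$$
Since $R^{j+1}=0$ in degree $j$, each Jordan block of size $j+1$
contributes one eigenvector to the image of $R^j$, and the other blocks
contribute nothing. Taking $\la$-eigenspaces gives (0.1). \qed

\para{2.5. Proof of (0.2).}
We recall the definitions of the two filtrations. The filtration $L$ comes
from the Leray spectral sequence of $U_t\subset X_t$, and for compact
supports from the \v Cech resolution given by the
$D_J:=\bigcap_{k\in J}D_k$, see [De]. So the graded pieces are
$\Gr^L_{j+i}H^j(U_t)$ and $\Gr^L_{j-i}H^j_c(U_t)$ with $i\ge0$, and both
are subquotients of $\bigoplus_{|J|=i}H^{j-i}(D_{J,t})$. For $i=0$ they
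are the image of $H^j(X_t)$ and $K$ respectively. The filtration $W$
induces on each $\Gr^L_l$ the monodromy filtration with center $l$.

By (1.3) applied to the $D_J$, we have $N^{j-i+1}=0$ on both pieces. Their
weights therefore lie in $[2i,2j]$ and in $[0,2j-2i]$ respectively. Hence
$$\Gr^W_0H^j(U_\infty)=N^jL_jH^j(U_t),\qquad
\Gr^W_{2j}H^j_c(U_\infty)=\Gr^W_{2j}K\cong\Gr^W_0K=N^jK.$$
In degree $j$ the operator $R^j$ is a nonzero multiple of $N^j$. So these
spaces are $A$ and $A_c$ by (2.4), and Theorem 1 is proved. \qed

\sect{3. An example}
In this section we prove Theorem 2. The idea of using a torsion class on a
plane cubic is taken from [DS], (4.2--3); see also [Sh] for such plane
curves. We use 2-torsion, which shortens the resolution.

\para{3.1. The singularities.}
Let $C=\{p=0\}\subset\PP^2$ be a smooth cubic, and $\eta$ a line bundle on
$C$ whose square is trivial. Choose a reduced divisor
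$\Sigma=y_1+\dots+y_6$ in $|\OO_C(2)\otimes\eta|$. Then $2\Sigma$ is cut
out by a quartic $\{q=0\}$. Adding $p\ell$ to $q$ for a general linear form
$\ell$, we may assume by Bertini's theorem that the quartic is smooth. Let
$h$ be a form of degree 11 whose zero locus meets $C$ transversally and
avoids $\Sigma$. Set
$$g:=p^2q+h:(\C^3,0)\to(\C,0).$$

\para{3.2. The resolution.}
Blow up the origin, with exceptional divisor $E_0=\{w=0\}$. Then $g$
becomes $w^{10}(p^2q+wh)$, where $p,q,h$ are now dehomogenized. This has
normal crossings along $E_0\setminus C$. Near $C$, take coordinates $u,v,w$
with $v=p$. Blow up $C$, with exceptional divisor $E_1$, and then the curve
$E_0\cap E_1$, with exceptional divisor $E_2$. In the three charts, $(v,w)$
is replaced by $(vw,w)$, $(vw,vw^2)$, $(v,v^2w)$, and $g$ becomes
$$w^{11}(v^2wq+h),\qquad v^{11}w^{22}(vq+h),\qquad v^{22}w^{10}(q+wh).$$
So $E_0,E_1,E_2$ have multiplicities $10,11,22$. We have normal crossings
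along $E_1$, since $h|_C$ has simple zeros. In the third chart, $h\ne0$
wherever $v=q+wh=0$. Hence the only bad points are the $y_l$ on
$C':=E_0\cap E_2\cong C$. At such a point the quartic is smooth and simply
tangent to $C$, so in suitable coordinates $g$ is a unit times
$$v^{22}w^{10}(v+w-u^2).$$
Blowing up $y_l$ leaves one bad point, with equation
$u^{33}v^{22}w^{10}(v+w-u)$. Blowing up this point gives a plane $G_l$ of
multiplicity 66, which meets the four other components in four general
lines. We now have simple normal crossings. In particular, the strict
transform $S$ of $\{g=0\}$ is smooth and reduced, so $g$ has an isolated
singularity.

Let $f$ be obtained by applying this resolution to a good compactification
of $g$, that is, a projective family with the given germ as its only
critical point [Br].

\para{3.3. Proof of Theorem 2.}
The components of even multiplicity are $E_0$, $E_2$ and the $G_l$. Each of
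them meets $S$, and so do the lines $E_0\cap G_l$ and $E_2\cap G_l$. The
curve $C'$ meets no further component except the $G_l$. So for every $\eta$
the $(-1)$-admissible components are $C'$ and the six points $C'\cap G_l$.

Since $\gcd(10,22,66)=2$, we have $B^0_{f,-1}=0$ and $B^2_{f,-1}=\C^6$ by
(1.2). In the third chart, $g=(v^{11}w^5)^2(q+wh)$. So the two components
of the fiber of $M$ over a general point of $C'$ are distinguished by the
value of
$$\exp\bigl(\sqrt{-1}\,(\tau/2-11\arg v-5\arg w)\bigr),$$
which is a square root of $q/|q|$. Hence $d_{C'}=2$ if the dehomogenized
$q$ is a square in the function field of $C$, and $d_{C'}=1$ otherwise. The
first case occurs exactly when $\Sigma\in|\OO_C(2)|$, that is, when $\eta$
is trivial.

Thus $B^1_{f,-1}=\C$ if $\eta$ is trivial, and then it injects into
$B^2_{f,-1}$ by (1.2). Otherwise $B^1_{f,-1}=0$. Theorem 1 gives
$\nu^2_{-1}=5$ in the first case and $\nu^2_{-1}=6$ in the second. \qed

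\begin{thebibliography}{KLSV}
\bibitem[AC]{AC} N.~A'Campo, La fonction z\^eta d'une monodromie,
Comment. Math. Helv. 50 (1975), 233--248.
\bibitem[AO]{AO} P.~Achinger and A.~Ogus, Monodromy and log geometry,
arXiv:1802.02234.
\bibitem[Be]{Be} V.~Berkovich, A non-Archimedean interpretation of the
weight zero subspaces of limit mixed Hodge structures, in: Algebra,
Arithmetic, and Geometry I, Birkh\"auser, 2009, 49--67.
\bibitem[Br]{Br} E.~Brieskorn, Die Monodromie der isolierten
Singularit\"aten von Hyperfl\"achen, Manuscripta Math. 2 (1970), 103--161.
\bibitem[Cl]{Cl} C.~H.~Clemens, Picard--Lefschetz theorem for families of
nonsingular algebraic varieties acquiring ordinary singularities, Trans.
Amer. Math. Soc. 136 (1969), 93--108.
\bibitem[De]{De} P.~Deligne, Th\'eorie de Hodge II, Publ. Math. IHES 40
(1971), 5--57.
\bibitem[DJ]{DJ} Ph.~Du Bois and P.~Jarraud, Une propri\'et\'e de
commutation au changement de base des images directes sup\'erieures du
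faisceau structural, C. R. Acad. Sci. Paris 279 (1974), 745--747.
\bibitem[DS]{DS} A.~Dimca and M.~Saito, Number of Jordan blocks of the
maximal size for local monodromies, arXiv:1206.3895.
\bibitem[Fu]{Fu} A.~Fujiki, Closedness of the Douady spaces of compact
K\"ahler spaces, Publ. RIMS 14 (1978), 1--52.
\bibitem[GN]{GN} F.~Guill\'en and V.~Navarro Aznar, Sur le th\'eor\`eme
local des cycles invariants, Duke Math. J. 61 (1990), 133--155.
\bibitem[KLSV]{KLSV} J.~Koll\'ar, R.~Laza, G.~Sacc\`a and C.~Voisin,
Remarks on degenerations of hyper-K\"ahler manifolds, arXiv:1704.02731.
\bibitem[KN]{KN} K.~Kato and C.~Nakayama, Log Betti cohomology, log
\'etale cohomology, and log de Rham cohomology of log schemes over $\C$,
Kodai Math. J. 22 (1999), 161--186.
\bibitem[KO]{KO} N.~Katz and T.~Oda, On the differentiation of De Rham
cohomology classes with respect to parameters, J. Math. Kyoto Univ. 8
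(1968), 199--213.
\bibitem[Li]{Li} Y.~Liu, Monodromy map for tropical Dolbeault cohomology,
arXiv:1704.06949.
\bibitem[PS]{PS} C.~Peters and J.~Steenbrink, Mixed Hodge Structures,
Springer, 2008.
\bibitem[Sa1]{Sa1} M.~Saito, Modules de Hodge polarisables, Publ. RIMS 24
(1988), 849--995.
\bibitem[Sa2]{Sa2} M.~Saito, Decomposition theorem for proper K\"ahler
morphisms, T\^ohoku Math. J. 42 (1990), 127--147.
\bibitem[Sc]{Sc} W.~Schmid, Variation of Hodge structure: the
singularities of the period mapping, Invent. Math. 22 (1973), 211--319.
\bibitem[Sh]{Sh} I.~Shimada, Equisingular families of plane curves with
many connected components, Vietnam J. Math. 31 (2003), 193--205.
\bibitem[St1]{St1} J.~Steenbrink, Limits of Hodge structures, Invent.
Math. 31 (1976), 229--257.
\bibitem[St2]{St2} J.~Steenbrink, Mixed Hodge structure on the vanishing
cohomology, in: Real and Complex Singularities (Oslo, 1976), Sijthoff and
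Noordhoff, 1977, 525--563.
\bibitem[Su]{Su} D.~Sustretov, Combinatorial part of the cohomology of the
nearby fibre, arXiv:2202.08888.
\bibitem[SZ]{SZ} J.~Steenbrink and S.~Zucker, Variation of mixed Hodge
structure I, Invent. Math. 80 (1985), 489--542.
\bibitem[Us]{Us} S.~Usui, Recovery of vanishing cycles by log geometry,
T\^ohoku Math. J. 53 (2001), 1--36.
\bibitem[Va]{Va} J.~Varouchas, K\"ahler spaces and proper open morphisms,
Math. Ann. 283 (1989), 13--52.
\end{thebibliography}
\end{document}
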